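\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\U}{\mathcal U}
\newcommand{\p}{\partial}

\title[Virasoro symmetries by the Lenard recursion]
{Virasoro symmetries of deformed Principal Hierarchies\\ by the Lenard recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu, Wang and Zhang proved that the Virasoro symmetries of the Principal
Hierarchy of a semisimple Frobenius manifold extend uniquely to every
tau-symmetric bihamiltonian deformation. The extended symmetries act on the tau
function by $L_mZ+O_mZ$, where $O_m$ is a differential polynomial. We give a
short elementary proof. The Lenard recursion, started at the Galilean symmetry,
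can be solved inside the tau-cover, and integration by parts produces both the
symmetries and the $O_m$. The proof does not use semisimplicity.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Known results}
Dubrovin and Zhang \cite{DZ99,DZ01} attached to every Frobenius manifold
Virasoro operators $L_m$, $m\ge-1$, and corresponding symmetries of its
Principal Hierarchy. Dispersive versions of these symmetries were constructed
for particular hierarchies, such as the extended Toda \cite{DZ04} and
Drinfeld--Sokolov \cite{Wu} hierarchies. The general result is the Main Theorem
of Liu, Wang and Zhang \cite{LWZ2}. For a semisimple Frobenius manifold, the
symmetries extend uniquely to every tau-symmetric bihamiltonian deformation,
satisfy the Virasoro relations, and act on the tau function by
\begin{equation}\label{main}
\frac{\p Z}{\p s_m}=L_mZ+O_mZ,\qquad O_m\text{ a differential polynomial}.
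\end{equation}
This is the first step in their proof that the bihamiltonian structure of the
Dubrovin--Zhang hierarchy is polynomial \cite{LWZ3}.

To my knowledge, the proof in \cite{LWZ2} is the only one available. It builds
a super tau-cover with infinitely many odd flows and sets up an obstruction
problem for $\p/\p s_2$. This problem is solved using the variational
bihamiltonian cohomology computed in the companion paper \cite{LWZ1}, a series
of locality and closedness checks, and a calculation of the genus one
obstruction in canonical coordinates. The lift to the tau function needs a
further theorem on conservation laws.

\subsection*{What is new}
We prove the whole theorem without these tools. The proof consists of three
elementary lemmas (Section~\ref{lemmas}) and an induction by integration by
parts (Section~\ref{proof}). It also gives somewhat more.
\begin{itemize}
\item It applies to every Frobenius manifold, semisimple or not, and every
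deformation in the standard form of Definition~\ref{def}. (For non-semisimple
bihamiltonian hierarchies see \cite{CMS}.) The Jacobi identity for the second
bracket is not used.
\item Uniqueness holds even if the corrections may depend on the times and on
the one-point functions.
\item Every $O_m$ is computed by an explicit recursion.
\end{itemize}

The idea of applying the recursion operator to the Galilean symmetry is old.
See Zubelli and Magri \cite{ZM} for KdV, the introduction of \cite{DZ99}, and
Falqui and Lorenzoni \cite[\S2.2]{FL} for a formal version for exact pencils.
The recursion operator contains $\p_x^{-1}$, so the work is to show that the
integrations can be carried out, that they introduce only the nonlocal terms
prescribed by $L_m$, and that the result lifts to the tau function. We do this
by running the Lenard--Magri involution argument \cite{Ma,BDK} in the ring of
functions on the tau-cover.

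We quote only standard dispersionless identities, the commutation relations of
the $L_m$, and the earlier results that define the deformed hierarchy and its
tau function. No result of \cite{LWZ1,LWZ2,LWZ3} is used.

\section{Setting and statement}

Repeated upper and lower Greek indices are summed. The indices $a,b,c$ stand
for pairs $(\alpha,p)$ with $1\le\alpha\le n$ and $p\ge0$.

We work in a connected chart with coordinates $v^1,\dots,v^n$. Let
$\A=\prod_{d\ge0}\A_d$ be the completed algebra of differential polynomials.
Here $\A_d$ consists of the polynomials of degree $d$ in the jets
$v^{\alpha,k}=\p^kv^\alpha$, $k\ge1$, whose coefficients are functions of $v$;
we write $\p=\p_x$ and set $\deg v^{\alpha,k}=k$, $\deg\p=1$. The kernel of $\p$
on $\A$ consists of the constants. The linearization of $A\in\A$ is the operator
\[
A'K=\sum_{k\ge0}\frac{\p A}{\p v^{\alpha,k}}\,\p^kK^\alpha .
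\]
A star denotes the formal adjoint, and $\sigma\cdot K=\sigma_\alpha K^\alpha$.

\subsection{The Principal Hierarchy}
The facts in this subsection are standard \cite{Du,DZ01}. Let $v^\alpha$ be flat
coordinates on a calibrated Frobenius manifold, with metric
$\eta=\langle\ ,\ \rangle$, product $\circ$ and Euler field $E$. Put
$v_\alpha=\eta_{\alpha\beta}v^\beta$ and $e_\alpha=\p/\p v^\alpha$. The unit is
$e=e_1$, and the structure constants $c^\gamma_{\alpha\beta}$ do not depend on
$v^1$. Let $\U$ be multiplication by $E$, and let $E^k=\U^ke$. The monodromy
data $\mu=\operatorname{diag}(\mu_\alpha)$ and $R=R_1+R_2+\cdots$ (a finite sum)
satisfy
\begin{equation}\label{mono}
\mu^T\eta=-\eta\mu,\qquad R_k^T\eta=(-1)^{k+1}\eta R_k,\qquad [\mu,R_k]=kR_k .
\end{equation}

The calibration consists of functions $\theta_a(v)$ with
$\theta_{\alpha,0}=v_\alpha$ and $e(\theta_{\alpha,p+1})=\theta_{\alpha,p}$.
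Let $\Theta_p$ be the matrix with columns $\nabla\theta_{\alpha,p}$, where
gradients with $p<0$ are zero, and let $\Theta(z)=\sum\Theta_pz^p$. Then
\begin{gather}
\Theta(-z)^T\eta\,\Theta(z)=\eta,\quad\text{equivalently}\quad
\Theta(-z)\,\eta^{-1}\Theta(z)^T=\eta^{-1},\label{orth}\\
\U\Theta_{p-1}=(p-\mu)\Theta_p+\Theta_p\mu+\sum_{k\ge1}\Theta_{p-k}R_k .
\label{homog}
\end{gather}
The dispersionless two-point functions
\begin{equation}\label{omega}
\omega_{\alpha,p;\beta,q}=\sum_{j=0}^p(-1)^j
\langle\nabla\theta_{\alpha,p-j},\nabla\theta_{\beta,q+1+j}\rangle
\end{equation}
satisfy $\omega_{ab}=\omega_{ba}$,
$\omega_{\alpha,p;\beta,0}=e_\beta(\theta_{\alpha,p+1})$ and
$\nabla\omega_{ab}=\nabla\theta_a\circ\nabla\theta_b$.

The Principal Hierarchy is $\p v/\p t^a=\nabla\theta_a\circ v_x$. Its flows
$t^{\alpha,0}$ and $t^{1,1}$ are $e_\alpha\circ v_x$ and $v\circ v_x$, where
$v=v^\alpha e_\alpha$. Its Hamiltonian operators are
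\[
P_0=\eta^{-1}\p,\qquad P_1^{[0]}=\U\eta^{-1}\p+\Gamma_\gamma v^\gamma_x,\qquad
\Gamma^{\alpha\beta}_\gamma=(\tfrac12-\mu_\beta)c^{\alpha\beta}_\gamma .
\]
For a sequence $\psi=(\psi_{\alpha,p})_{p\in\mathbb Z}$ of scalars, vectors or
covectors, define
\[
(D\psi)_{\alpha,p}=(p+\tfrac12+\mu_\alpha)\,\psi_{\alpha,p+1}
+\sum_{k\ge1}(R_k)^\gamma_\alpha\,\psi_{\gamma,p+1-k}.
\]
The bihamiltonian recursion for the sequence $d\theta=(d\theta_{\alpha,p})$ reads
\begin{equation}\label{rec0}
P_1^{[0]}\,d\theta=P_0\,D\,d\theta .
\end{equation}

\subsection{Deformations}

\begin{definition}\label{def}
A \emph{deformation in standard form} consists of elements
$\Omega_{ab}=\Omega_{ba}\in\omega_{ab}+\A_{\ge2}$ and a skew-adjoint matrix
differential operator $P_1=P_1^{[0]}+(\text{terms of degree}\ge3)$ with the
following properties. Put
\[
h_a=\Omega_{a;1,0},\qquad \xi_a=\frac{\delta h_a}{\delta v},\qquad
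X_{\alpha,p}=P_0\,\xi_{\alpha,p+1},\qquad \p_aA=A'X_a .
\]
\begin{enumerate}
\item[(D1)] The $\p_a$ commute, $\p_{1,0}=\p$, and
$\p_c\Omega_{ab}=\p_a\Omega_{cb}$.
\item[(D2)] $\xi_{\alpha,0}=dv_\alpha$ and
$\xi_{\alpha,p+1}\cdot e=h_{\alpha,p}$.
\item[(D3)] The flows preserve $P_1$, that is,
$[\p_a,P_1]=X_a'P_1+P_1(X_a')^*$.
\end{enumerate}
\end{definition}

This includes the setting of \cite[\S2.4 and \S3.3]{LWZ2}. There the Frobenius
manifold is semisimple, and a tau-symmetric bihamiltonian deformation is one
with constant central invariants. By \cite{Ge,FL,DLZ18}, a Miura transformation
makes the first operator $P_0$, removes the terms of degree $2$ from $P_1$, and
makes the pencil exact with respect to $e$. The tau structure is defined from
the deformed Hamiltonians by $h_{\alpha,p}=\delta H_{\alpha,p}/\delta v^1$, and
it satisfies $H_{\alpha,p}=\int h_{\alpha,p+1}$, (D1) and (D2) \cite{DLZ18}.
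Property (D3) holds because the flows are bihamiltonian. Finally, the part of
$X_a$ of degree $2$ is a bihamiltonian vector field of $(P_0,P_1^{[0]})$, so it
is zero \cite{DLZ06}. Hence $h_a$ has no term of degree $1$, and neither has
$\Omega_{ab}$, since $\p\Omega_{ab}=\p_ah_b$. Other choices of the tau function
are treated in Section~\ref{compl}.

We record some immediate consequences of the definition. From
$P_0\xi_{1,1}=v_x$ and its leading term we get $\xi_{1,1}=\eta v$. By (D2),
$\p h_{\alpha,p+1}/\p v^1\equiv h_{\alpha,p}$ modulo $\p\A$. Also
$\xi_b\cdot X_a\equiv\p_ah_b=\p\Omega_{ab}$ modulo $\p\A$. These three remarks
give
\begin{equation}\label{easy}
h_{1,0}=v_1,\qquad \frac{\p\xi_{\alpha,p+1}}{\p v^1}=\xi_{\alpha,p},\qquad
\xi_b\cdot X_a\in\p\A .
\end{equation}
For $a=(\alpha,p)$ define operators on vectors and on covectors by
\[
\Lambda_aK=\p_aK-X_a'K,\qquad
\widetilde\Lambda_a\sigma=\p_a\sigma+(X_a')^*\sigma
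=\p_a\sigma-\xi_{\alpha,p+1}'P_0\sigma .
\]
The last equality holds because the linearization of a variational derivative
is self-adjoint. We have
\begin{equation}\label{inter}
\Lambda_aP_0=P_0\widetilde\Lambda_a,\qquad
\Lambda_aP_1=P_1\widetilde\Lambda_a,\qquad \widetilde\Lambda_a\xi_b=0 .
\end{equation}
The first identity is clear and the second is (D3). The third says that the
variational derivative of $\xi_b\cdot X_a$ vanishes.

\subsection{The tau-cover}
Introduce variables $t^a$, $f_a$ and $\F=\log Z$, with $x=t^{1,0}$, and put
\[
\p_at^b=\delta_a^b,\qquad \p_af_b=\Omega_{ab},\qquad \p_a\F=f_a .
\]
By (D1) the extended derivations commute. We still write $\p=\p_{1,0}$.

The \emph{height} of a monomial is its number of factors $t^a$ and $f_a$. Let
$\B\subset\A[f][[t]]$ be the algebra of power series in the times, with
coefficients in $\A[f]$, that have bounded height. Put $\deg t^a=\deg f_a=-1$,
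and let $\B_{\ge d}$ consist of the elements all of whose terms have degree at
least $d$. Then $\p_a\B_{\ge d}\subset\B_{\ge d+1}$.

If $T$ is a monomial in $t,f$ of height $N$ and $A\in\A$, then $\p^k(AT)$ is a
combination of divisors of $T$ with coefficients in $\A_{\ge k-N}$. So operators
$\sum_kA_k\p^k$ with $A_k\in\A$ act on $\B$, even when their order is infinite,
and they can be integrated by parts modulo $\p\B$. The operator identities in
\eqref{inter} hold on $\B^n$.

A \emph{symmetry of the hierarchy} is a vector $K\in\B^n$ with $\Lambda_aK=0$
for all $a$. Equivalently, the map $A\mapsto A'K$ from $\A$ to $\B$ commutes
with all $\p_a$. A \emph{symmetry of the tau-cover} is a pair $(S,K)$, where
$K$ is a symmetry of the hierarchy, $S\in\B$, and
\begin{equation}\label{tausym}
\Omega_{ab}'K=\p_a\p_bS\qquad\text{for all }a,b .
\end{equation}
These conditions say exactly that the derivation $\p_s$ of $\B[\F]$ given by
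\[
\p_st^a=0,\qquad \p_s\F=S,\qquad \p_sf_a=\p_aS,\qquad
\p_sA=A'K\quad(A\in\A)
\]
commutes with all $\p_a$. In particular, such symmetries form a Lie algebra.

\subsection{The Virasoro operators}
We write the $L_m$ through their quadratic symbols, in the manner of Givental
\cite{Gi}. For two sequences and $m\ge-1$ put
\[
\kappa_m(\chi,\psi)=\sum_{p\in\mathbb Z}(-1)^p\eta^{\alpha\beta}
\chi_{\alpha,-p}\,(D^{m+1}\psi)_{\beta,p}.
\]
The form $\kappa_{-1}$ is symmetric, and so is $\kappa_0$, by the first two
identities in \eqref{mono}. Thus $D$ is self-adjoint for $\kappa_{-1}$, and
every $\kappa_m$ is symmetric. Define a sequence $\varphi$ and quadratic forms
$q_m(t,f)$ by
\[
\varphi_{\alpha,p+1}=f_{\alpha,p},\quad
\varphi_{\alpha,-p}=(-1)^p\eta_{\alpha\beta}t^{\beta,p}\quad(p\ge0),
\qquad q_m=\tfrac12\kappa_m(\varphi,\varphi).
\]
Every sequence used below is either $\varphi$ or vanishes for $p\ll0$, so all
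the sums lie in $\B$. Write $q_m^a=\p q_m/\p f_a$. Then $\p q^a_m$ lies in $\A$
and is zero for all but finitely many $a$.

The operator $L_m$ is obtained from $q_m$ by replacing $f_a$ with $\p/\p t^a$,
placed on the right, and adding
$\frac14\delta_{m,0}\operatorname{tr}(\frac14-\mu^2)$. This is the definition in
\cite[\S2]{DZ99}. Indeed, the generator $a^\alpha_k$ there corresponds to
$\eta^{\alpha\beta}\varphi_{\beta,k+1}$, and $[\mu,R_k]=kR_k$ gives, for the row
vectors $\psi_p=(\psi_{\alpha,p})_\alpha$,
\[
(D^{m+1}\psi)_p=\sum_{r\ge0}\psi_{p+m+1-r}\Bigl[\,e^{R\,d/d\lambda}
\prod_{j=0}^m(\lambda+\mu+p+j+\tfrac12)\Big|_{\lambda=0}\Bigr]_r ,
\]
where $[\ ]_r$ is the component of $\operatorname{ad}\mu$-weight $r$. By
\cite[Theorem 1]{DZ99}, $[L_k,L_l]=(k-l)L_{k+l}$ for $k,l\ge-1$. The quadratic
part of this relation is
\begin{equation}\label{poisson}
\sum_a\Bigl(q_l^a\frac{\p q_k}{\p t^a}-q_k^a\frac{\p q_l}{\p t^a}\Bigr)
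=(l-k)\,q_{k+l}.
\end{equation}
Since $L_m$ contains finitely many second derivatives,
$Z^{-1}L_mZ\in q_m+\A$. So \eqref{main} means precisely that
$\p_{s_m}\F\in q_m+\A$.

The $m$-th Virasoro symmetry of the Principal Hierarchy is the flow
$\p_{s_m}v_\alpha=\p\,\p_{\alpha,0}q_m$, computed with
$\Omega_{ab}=\omega_{ab}$. It has degree $0$. A \emph{deformation} of it is a
vector $K\in\B^n$ that differs from it by terms of degree at least $2$, that is,
\begin{equation}\label{defK}
\eta_{\alpha\beta}K^\beta\equiv\p\,\p_{\alpha,0}q_m\pmod{\B_{\ge2}} .
\end{equation}
Corrections of degree $1$ have to be excluded, here as in \cite{LWZ2}, because
one can always add a flow $X_a$.

\begin{theorem}\label{thm}
Take any calibrated Frobenius manifold and any deformation in standard form.
\begin{enumerate}
\item[(i)] For each $m\ge-1$, exactly one deformation $K_m$ of the $m$-th
Virasoro symmetry is a symmetry of the deformed hierarchy.
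\item[(ii)] $K_m$ lifts to a symmetry $\p_{s_m}$ of the tau-cover with
$\p_{s_m}Z=L_mZ+O_mZ$ and $O_m\in\A$. Up to adding a constant to $O_m$, this is
the only symmetry of the tau-cover of that form.
\item[(iii)] There is exactly one choice of these constants for which
$[\p_{s_k},\p_{s_l}]=(l-k)\,\p_{s_{k+l}}$ for all $k,l\ge-1$.
\end{enumerate}
\end{theorem}

\section{Three lemmas}\label{lemmas}

\begin{lemma}\label{int}
\textup{(a)} $\p$ is injective on $\B_{\ge1}$.
\quad\textup{(b)} $\A_{\ge1}\cap\p\B=\p\A$.
\end{lemma}

\begin{proof}
(a) Let $B\ne0$ and $\p B=0$. The coefficients in $\A$ of the monomials of
maximal height in $B$ are killed by $\p$, so they are constants. Hence
$B\notin\B_{\ge1}$.

(b) Let $\p B\in\A_{\ge1}$. Setting all times except $x$ to zero commutes with
$\p$, so we may assume that $B$ is a polynomial in $x$ and the $f_a$. Suppose
its height is $N\ge1$. As in (a), its part $B_N$ of height $N$ has constant
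coefficients. Take the part of $\p B$ of height $N-1$ and reduce its
coefficients modulo $\A_{\ge1}$. This gives
\[
\frac{\p B_N}{\p x}+\sum_a\theta_a(v)\frac{\p B_N}{\p f_a}=0 .
\]
The functions $1,\theta_a$ are linearly independent, because a suitable power
of $e$ turns a nontrivial relation among them into a nontrivial relation among
$1,v_1,\dots,v_n$. Hence $B_N=0$, a contradiction. So $B\in\A$.
\end{proof}

\begin{lemma}\label{rigid}
A symmetry $K\in\B^n_{\ge2}$ of the hierarchy is zero.
\end{lemma}

\begin{proof}
Suppose $K\ne0$. For $Y\in\A^n$ and a monomial $T$ in $t,f$, we have
$\Lambda_a(YT)=(\Lambda_aY)T$ up to terms of smaller height. So the coefficient
of some monomial of maximal height in $K$ is a nonzero symmetry in
$\A^n_{\ge2}$. Its lowest homogeneous part $Y$ has degree $d\ge2$ and is a
symmetry of the Principal Hierarchy.

Choose a point $v_0$ at which $Y$ is a nonzero polynomial in the jets. The flow
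$X=(v-v_0)\circ v_x$ is a linear combination of the dispersionless flows
$t^{1,1}$ and $t^{\alpha,0}$, so $Y'X=X'Y$. Write $v-v_0=ue+w$ with $w^1=0$, and
put $y=u_x=v^{1,1}$. Then
\[
X=\p\bigl(\tfrac12u^2e+uw\bigr)+w\circ w_x ,
\]
and the last term involves neither $u$ nor its derivatives. At $v=v_0$ we
therefore have $X=0$ and $X'Y=Y\circ v_x=yY+Y\circ w_x$. At the same point, up
to terms free of $y$,
\[
\p X^1=y^2,\qquad \p^kX^\alpha=(k+1)\,y\,v^{\alpha,k}
\quad\text{for }k\ge1,\ (\alpha,k)\ne(1,1).
\]
Let $y^N$ be the highest power of $y$ in $Y|_{v=v_0}$, and let $\widehat Y\ne0$
be the sum of the terms containing it. The terms of $Y'X=X'Y$ that contain
$y^{N+1}$ give
\[
\Bigl(y\frac{\p}{\p y}+\sum_{k\ge1,\ (\alpha,k)\ne(1,1)}
(k+1)\,v^{\alpha,k}\frac{\p}{\p v^{\alpha,k}}\Bigr)\widehat Y=\widehat Y .
\]
The operator on the left multiplies each monomial of degree $d$ by an integer
that is at least $d\ge2$. This is a contradiction.
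\end{proof}

Extend $\xi$ to a sequence by putting $\xi_{\alpha,p}=0$ for $p<0$. Each entry
of $P_1\xi-P_0D\xi$ is a symmetry by \eqref{inter}, and lies in $\A^n_{\ge2}$ by
\eqref{rec0}. Lemma~\ref{rigid} gives
\begin{equation}\label{rec}
P_1\xi=P_0D\xi .
\end{equation}
By (D2) and $\omega_{\alpha,p;\gamma,0}=e_\gamma(\theta_{\alpha,p+1})$ we also
have, entry by entry,
\begin{equation}\label{xiphi}
\xi\cdot e=\p\varphi,\qquad
\xi\cdot e_\gamma\equiv\p_{\gamma,0}\varphi\pmod{\A_{\ge2}} .
\end{equation}
Define a covector and a vector by
\[
\bar\sigma_m=\kappa_m(\varphi,\xi),\qquad V_m=\sum_cq_m^cX_c+E^{m+1}.
\]
Part (a) of the next lemma says that the $\bar\sigma_m$ satisfy the Lenard
recursion up to an error that is free of $t$ and $f$.

\begin{lemma}\label{lead}
\textup{(a)} $P_0\bar\sigma_m\equiv V_m$ and $P_1\bar\sigma_m\equiv V_{m+1}$
modulo $\A^n_{\ge2}$.

\textup{(b)} $\Omega_{ab}'V_m\equiv\p_a\p_bq_m$ modulo $\B_{\ge2}$.
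\end{lemma}

\begin{proof}
We first prove the dispersionless identity
\begin{equation}\label{g0}
\kappa_m(\p_a\varphi,\p_b\varphi)\equiv E^{m+1}(\omega_{ab})\pmod{\A_{\ge2}} .
\end{equation}
For a tangent vector $u$ and $j\ge0$, let $[u]_j$ be the sequence whose
$(\alpha,p)$ entry is $\langle u,\nabla\theta_{\alpha,p+j}\rangle$. Equations
\eqref{orth} and \eqref{homog} give
\[
\kappa_{-1}([u]_i,[w]_j)=\delta_{i,0}\delta_{j,0}\langle u,w\rangle,\qquad
D[w]_j=[\U w]_j-[(\mu+j+\tfrac12)w]_{j+1}.
\]
By induction on $m$,
$\kappa_m([u]_i,[w]_j)=\delta_{i,0}\delta_{j,0}\langle u,\U^{m+1}w\rangle$. Next,
\[
\p_{\alpha,p}\varphi\equiv\sum_{j=0}^p(-1)^j[\nabla\theta_{\alpha,p-j}]_j
\pmod{\A_{\ge2}} .
\]
For the entries $(\beta,r)$ with $r\ge1$ this is \eqref{omega}. For $r\le0$ both
sides equal $(-1)^p\eta_{\alpha\beta}\delta_{p+r,0}$, by \eqref{orth}. So the
left side of \eqref{g0} is congruent to
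$\langle\nabla\theta_a,\U^{m+1}\nabla\theta_b\rangle
=\langle E^{m+1},\nabla\omega_{ab}\rangle$, as claimed.

We also note that, by the symmetry of $\kappa_m$,
\begin{equation}\label{pos}
\kappa_m(\varphi,\psi)=\sum_{p\ge0}q_m^{\alpha,p}\,\psi_{\alpha,p+1}
\qquad\text{if $\psi_{\alpha,p}=0$ for all $p\le0$.}
\end{equation}

(a) Let $g_0=\eta^{-1}$ and $g_1=\U\eta^{-1}$. The operator $P_i$ is $g_i\p$,
plus a multiplication operator, plus terms of degree at least $3$. The entries
of $\p\varphi$ lie in $\A$ and vanish for $p<0$. So the Leibniz rule gives
\[
P_i\bar\sigma_m\equiv\kappa_m(\varphi,P_i\xi)+g_i\,\kappa_m(\p\varphi,\xi)
\pmod{\A^n_{\ge2}} .
\]
By \eqref{rec} and \eqref{pos}, the first term is
$\kappa_{m+i}(\varphi,P_0\xi)=\sum_cq^c_{m+i}X_c$. By \eqref{xiphi}, \eqref{g0}
and $\omega_{1,0;\gamma,0}=v_\gamma$, the second term is congruent to
$g_i\eta E^{m+1}=E^{m+i+1}$.

(b) We have $\p_a\p_bq_m=\kappa_m(\varphi,\p_a\p_b\varphi)
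+\kappa_m(\p_a\varphi,\p_b\varphi)$ and $\p_a\p_bf_c=\p_c\Omega_{ab}$. By
\eqref{pos} and \eqref{g0},
\[
\p_a\p_bq_m\equiv\sum_cq_m^c\,\p_c\omega_{ab}+E^{m+1}(\omega_{ab})
=\omega_{ab}'V_m\equiv\Omega_{ab}'V_m\pmod{\B_{\ge2}} .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm}}\label{proof}

Write $B\sim C$ if $B-C\in\p\B$. Since $P_0$ and $P_1$ are skew-adjoint,
$\sigma\cdot P_i\tau\sim-\tau\cdot P_i\sigma$ for all $\sigma,\tau\in\B^n$.

\subsection*{Step 1. The Lenard recursion is solvable}
We construct covectors $\sigma_m=\bar\sigma_m+\rho_m$, with
$\rho_m\in\A^n_{\ge1}$, such that
\begin{gather}
P_0\sigma_{m+1}=P_1\sigma_m,\label{lenard}\\
\xi_b\cdot P_0\sigma_m\sim0\quad\text{for all }b.\label{invol}
\end{gather}
Take $\rho_{-1}=0$. Then $\sigma_{-1}=\sum_at^a\xi_a$ and
\begin{equation}\label{gal}
P_0\sigma_{-1}=e+\sum_{p\ge0}t^{\alpha,p+1}X_{\alpha,p}.
\end{equation}
Here \eqref{invol} holds, because $\xi_b\cdot e=\p\varphi_b$,
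$\xi_b\cdot X_a\in\p\A$ and $\p t^{\alpha,p+1}=0$.

Suppose $\sigma_m$ has been constructed. By \eqref{rec} and \eqref{invol},
\begin{equation}\label{key}
\xi_b\cdot P_1\sigma_m\sim-\sigma_m\cdot P_1\xi_b
=-\sigma_m\cdot P_0(D\xi)_b\sim(D\xi)_b\cdot P_0\sigma_m\sim0 .
\end{equation}
Since $\xi_{\alpha,0}=dv_\alpha$, the cases $b=(\alpha,0)$ say that all
components of $P_1\sigma_m$ lie in $\p\B$. The same is then true of
$P_1\sigma_m-P_0\bar\sigma_{m+1}$. This vector belongs to $\A^n_{\ge2}$ by
Lemma~\ref{lead}(a). By Lemma~\ref{int}(b) it equals $P_0\rho_{m+1}$ for some
$\rho_{m+1}\in\A^n_{\ge1}$. This gives \eqref{lenard}, and \eqref{key} becomes
\eqref{invol} for $m+1$.

Put $K_m=P_0\sigma_m$. Lemma~\ref{lead} gives
\begin{equation}\label{K}
K_m\equiv V_m\pmod{\A^n_{\ge2}},\qquad
\Omega_{ab}'K_m\equiv\p_a\p_bq_m\pmod{\B_{\ge2}} .
\end{equation}
Taking $a=(\alpha,0)$ and $b=(1,0)$ shows that $K_m$ satisfies \eqref{defK}.

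\subsection*{Step 2. Each $K_m$ is a symmetry of the hierarchy}
Let $a=(\alpha,p)$. By \eqref{gal}, the commutativity of the flows, and
\eqref{easy},
\[
\Lambda_aK_{-1}=P_0\xi_{\alpha,p}-\p X_{\alpha,p}/\p v^1=0 .
\]
Suppose $\Lambda_aK_m=0$. Then $\p(\widetilde\Lambda_a\sigma_m)=0$ by
\eqref{inter}. By \eqref{xiphi}, $\sigma_m\cdot e_\gamma\equiv\p_{\gamma,0}q_m$
modulo $\B_{\ge1}$. Together with \eqref{K}, this gives
\[
(\widetilde\Lambda_a\sigma_m)\cdot e_\gamma
=\p_a(\sigma_m\cdot e_\gamma)-(\xi_{\alpha,p+1}\cdot e_\gamma)'K_m
\equiv\p_a\p_{\gamma,0}q_m-\Omega_{a;\gamma,0}'K_m\equiv0\pmod{\B_{\ge2}} .
\]
So $\widetilde\Lambda_a\sigma_m=0$ by Lemma~\ref{int}(a). Hence
$\Lambda_aK_{m+1}=\Lambda_aP_1\sigma_m=P_1\widetilde\Lambda_a\sigma_m=0$.

\subsection*{Step 3. The lift to the tau function}
For $k,l\ge-1$, the recursion \eqref{lenard} gives
\[
\sigma_{k+1}\cdot P_0\sigma_l\sim-\sigma_l\cdot P_1\sigma_k
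\sim\sigma_k\cdot P_0\sigma_{l+1}.
\]
Therefore
$\sigma_m\cdot P_0\sigma_{-1}\sim\sigma_{-1}\cdot P_0\sigma_m
\sim-\sigma_m\cdot P_0\sigma_{-1}$, and so
\[
0\sim\sigma_m\cdot P_0\sigma_{-1}
=\sigma_m\cdot e+\sum_{p\ge0}t^{\alpha,p+1}\,\sigma_m\cdot X_{\alpha,p}.
\]
By \eqref{invol},
$\sigma_m\cdot X_{\alpha,p}\sim-\xi_{\alpha,p+1}\cdot P_0\sigma_m\sim0$. The
primitives in this relation and in Step 1 have height at most $1$, so after
multiplication by $t^{\alpha,p+1}$ they can be summed in $\B$. It follows that
$\sigma_m\cdot e\sim0$.

On the other hand, $\bar\sigma_m\cdot e=\kappa_m(\varphi,\p\varphi)=\p q_m$. So
$\rho_m\cdot e\in\A_{\ge1}\cap\p\B$, and Lemma~\ref{int}(b) provides $Q_m\in\A$
with $\rho_m\cdot e=\p Q_m$. Put
\[
S_m=q_m+Q_m,\qquad\text{so that}\qquad
v_1'K_m=\p(\sigma_m\cdot e)=\p^2S_m .
\]
By (D1) and \eqref{easy}, $\p^2\Omega_{ab}=\p_a\p_bv_1$. Since $K_m$ is a
symmetry of the hierarchy,
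\[
\p^2(\Omega_{ab}'K_m)=\p_a\p_b(v_1'K_m)=\p^2(\p_a\p_bS_m).
\]
The difference $\Omega_{ab}'K_m-\p_a\p_bS_m$ lies in $\B_{\ge2}$ by \eqref{K},
so it vanishes by Lemma~\ref{int}(a). Thus $(S_m,K_m)$ is a symmetry $\p_{s_m}$
of the tau-cover. It has the form \eqref{main}, because $S_m\in q_m+\A$.

\subsection*{Step 4. Uniqueness}
Two symmetries satisfying \eqref{defK} differ by an element of $\B^n_{\ge2}$, so
they are equal by Lemma~\ref{rigid}. This proves (i). To finish (ii) it is
enough to show:
\begin{equation}\label{const}
\text{a symmetry $(S,K)$ of the tau-cover with $S\in\A$ has $K=0$ and $S$
constant.}
\end{equation}
By \eqref{tausym}, $h_{\alpha,0}'K=\p\,\p_{\alpha,0}S\in\A_{\ge2}$. Since
$h_{\alpha,0}\in v_\alpha+\A_{\ge2}$, comparing terms of lowest degree shows that
$K\in\B^n_{\ge2}$. So $K=0$ by Lemma~\ref{rigid}. Then $\p^2S=0$, and $S$ is
constant.

\subsection*{Step 5. The Virasoro relations}
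By \eqref{K} and the Leibniz rule,
\begin{equation}\label{onA}
\p_{s_k}A\equiv\sum_aq_k^a\,\p_aA\pmod{\A}\qquad\text{for }A\in\A .
\end{equation}
Hence, modulo $\A$,
\[
\p_{s_k}S_l=\sum_aq_l^a\,\p_aS_k+\p_{s_k}Q_l\equiv
\sum_aq_l^a\frac{\p q_k}{\p t^a}+\sum_{a,b}q_l^aq_k^b\,\Omega_{ab}
+\sum_a\bigl(q_l^a\,\p_aQ_k+q_k^a\,\p_aQ_l\bigr).
\]
The last two sums are symmetric in $k$ and $l$. By \eqref{poisson}, the symmetry
$[\p_{s_k},\p_{s_l}]-(l-k)\p_{s_{k+l}}$ therefore sends $\F$ into $\A$. By
\eqref{const} there are constants $C_{k,l}=-C_{l,k}$ with
\[
[\p_{s_k},\p_{s_l}]=(l-k)\,\p_{s_{k+l}}+C_{k,l}\,\frac{\p}{\p\F}.
\]
The derivation $\p/\p\F$ commutes with every $\p_{s_m}$. Adding a constant
$C_m$ to each $Q_m$ changes $C_{k,l}$ by $-(l-k)C_{k+l}$. So exactly one choice
of constants gives $C_{0,m}=0$ for all $m\ne0$ and $C_{-1,1}=0$. For that choice,
the Jacobi identity for $\p_{s_0},\p_{s_k},\p_{s_l}$ reads $(k+l)C_{k,l}=0$.
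Since $k,l\ge-1$, all $C_{k,l}$ vanish. This proves (iii) and completes the
proof.\qed

\section{Complements}\label{compl}

\subsection*{Other tau functions}
The statement about the tau function does not depend on the Miura coordinates in
which differential polynomials are written. Another representative of the same
deformation has a tau function $\widetilde Z=e^GZ$ with $G\in\A$ \cite{DLZ18},
and then $\tilde f_a=f_a+\p_aG$. By \eqref{onA} and Taylor's formula, both
$\p_{s_m}(\F+G)$ and $q_m(t,\tilde f)$ lie in
\[
q_m(t,f)+\sum_aq_m^a\,\p_aG+\A .
\]
So the same flows have the form \eqref{main} for $\widetilde Z$. The proof of
\eqref{const} applies unchanged with $\Omega_{ab}+\p_a\p_bG$ in place of
$\Omega_{ab}$, so they are again unique up to constants.

\subsection*{Computing $O_m$}
Starting from $\rho_{-1}=0$, the proof gives
\[
P_0\rho_{m+1}=P_1\rho_m+\bigl(P_1\bar\sigma_m-P_0\bar\sigma_{m+1}\bigr),\qquad
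O_m=\p^{-1}(\rho_m\cdot e)
-\frac12\sum_{a,b}\frac{\p^2q_m}{\p f_a\,\p f_b}\,\Omega_{ab}+\text{const}.
\]
The term in large parentheses is free of $t$ and $f$, so it can be evaluated at
$t=f=0$.

For example, let $n=1$ and $P_1=v\p+\frac12v_x+c\,\p^3$, and drop the Greek
index. Then $h_0=v$ and $h_1=\frac12v^2+\frac23c\,v_{xx}$, and the recursion
gives
\[
\rho_0=0,\qquad \rho_1=c\,v_x,\qquad \rho_2=3c\,\p h_1 .
\]
The terms of $q_1$ and $q_2$ that are quadratic in $f$ are $\frac18f_0^2$ and
$\frac38f_0f_1$. So, up to constants,
\[
O_1=\bigl(c-\tfrac18\bigr)v,\qquad
O_2=\bigl(3c-\tfrac38\bigr)\bigl(\tfrac12v^2+\tfrac23c\,v_{xx}\bigr).
\]
The formula for $O_2$ agrees with the one found in \cite[\S3.4]{LWZ2}.

\begin{thebibliography}{99}

\bibitem{BDK} A.~Barakat, A.~De Sole, V.~Kac,
\emph{Poisson vertex algebras in the theory of Hamiltonian equations},
Jpn. J. Math. 4 (2009), 141--252.

\bibitem{CMS} G.~Carlet, D.~Makris, S.~Shadrin,
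\emph{Lifts of partial cohomological field theories and examples of
bi-Hamiltonian structures in the non-semisimple case}, arXiv:2607.22084.

\bibitem{Du} B.~Dubrovin, \emph{Geometry of 2D topological field theories},
Lecture Notes in Math. 1620, Springer, 1996, 120--348.

\bibitem{DLZ06} B.~Dubrovin, S.-Q.~Liu, Y.~Zhang,
\emph{On Hamiltonian perturbations of hyperbolic systems of conservation laws I},
Comm. Pure Appl. Math. 59 (2006), 559--615.

\bibitem{DLZ18} B.~Dubrovin, S.-Q.~Liu, Y.~Zhang,
\emph{Bihamiltonian cohomologies and integrable hierarchies II: the tau
structures}, Comm. Math. Phys. 361 (2018), 467--524.

\bibitem{DZ99} B.~Dubrovin, Y.~Zhang,
\emph{Frobenius manifolds and Virasoro constraints},
Selecta Math. 5 (1999), 423--466; arXiv:math/9808048.

\bibitem{DZ01} B.~Dubrovin, Y.~Zhang,
\emph{Normal forms of hierarchies of integrable PDEs, Frobenius manifolds and
Gromov--Witten invariants}, arXiv:math/0108160.

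\bibitem{DZ04} B.~Dubrovin, Y.~Zhang,
\emph{Virasoro symmetries of the extended Toda hierarchy},
Comm. Math. Phys. 250 (2004), 161--193.

\bibitem{FL} G.~Falqui, P.~Lorenzoni,
\emph{Exact Poisson pencils, $\tau$-structures and topological hierarchies},
Physica D 241 (2012), 2178--2187; arXiv:1106.1546.

\bibitem{Ge} E.~Getzler,
\emph{A Darboux theorem for Hamiltonian operators in the formal calculus of
variations}, Duke Math. J. 111 (2002), 535--560.

\bibitem{Gi} A.~Givental,
\emph{Gromov--Witten invariants and quantization of quadratic Hamiltonians},
Mosc. Math. J. 1 (2001), 551--568.

\bibitem{LWZ1} S.-Q.~Liu, Z.~Wang, Y.~Zhang,
\emph{Variational bihamiltonian cohomologies and integrable hierarchies I:
foundations}, Comm. Math. Phys. 401 (2023), 985--1031.

\bibitem{LWZ2} S.-Q.~Liu, Z.~Wang, Y.~Zhang,
\emph{Variational bihamiltonian cohomologies and integrable hierarchies II:
Virasoro symmetries}, Comm. Math. Phys. 395 (2022), 459--519; arXiv:2109.01845.

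\bibitem{LWZ3} S.-Q.~Liu, Z.~Wang, Y.~Zhang,
\emph{Linearization of Virasoro symmetries associated with semisimple Frobenius
manifolds}, arXiv:2109.01846.

\bibitem{Ma} F.~Magri,
\emph{A simple model of the integrable Hamiltonian equation},
J. Math. Phys. 19 (1978), 1156--1162.

\bibitem{Wu} C.-Z.~Wu,
\emph{Tau functions and Virasoro symmetries for Drinfeld--Sokolov hierarchies},
Adv. Math. 306 (2017), 603--652.

\bibitem{ZM} J.~P.~Zubelli, F.~Magri,
\emph{Differential equations in the spectral parameter, Darboux transformations
and a hierarchy of master symmetries for KdV},
Comm. Math. Phys. 141 (1991), 329--351.

\end{thebibliography}

\end{document}
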